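\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage[left=3.3cm,right=3.3cm,top=3.3cm,bottom=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\e}{\varepsilon}
\newcommand{\Se}{\mathcal{S}_\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\proj}{\mathfrak{P}_\varepsilon}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\tD}{\widetilde{\mathrm{D}}}
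\newcommand{\dd}{\mathrm{d}}
\newcommand{\de}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\geo}{\mathrm{d}_{\mathbb{S}^1}}
\newcommand{\cart}{\mathrm{cart}}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\compact}{\subset\subset}
\newcommand{\fto}{\stackrel{\mathrm{f}}{\to}}
\newcommand{\nn}{{\langle x,x'\rangle}}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{ind}

\title[The $N$-clock model by lifting and rounding]{Concentration effects in the $N$-clock model: \\ a short proof by lifting and rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cicalese, Orlando, and Ruf on the $\Gamma$-limit of the renormalized $N$-clock energy, in the regime where the lattice spacing $\e$ and the angular step $\theta_\e$ satisfy $\e\ll\theta_\e\ll\e|\log\e|$. The limit, defined through Cartesian currents, is rewritten as the least anisotropic total variation of a multivalued phase with prescribed vortices. The lower bound then reduces to compactness in $BV$ and the Hahn--Banach Theorem. For the upper bound we rotate a smooth map with vortices by a constant angle and round it to the admissible spin values. Averaging over the angle yields both the vortex energy and the total variation, with their sharp constants.
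\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The $N$-clock model is the ferromagnetic spin system obtained from the $XY$ model by allowing only $N$ equally spaced directions for the spins. It lies between the Ising model, whose defects are interfaces, and the $XY$ model, whose defects are vortices. At positive temperature, Fr\"ohlich and Spencer~\cite{Fro-Spe} showed that for large $N$ it inherits the Berezinskii--Kosterlitz--Thouless transition of the $XY$ model. At zero temperature, Cicalese, Orlando, and Ruf~\cite{COR1,COR2,COR3} determined how its continuum limit depends on the growth of $N$ as the lattice is refined.

This paper concerns the main theorem of~\cite{COR1}, which describes a regime where vortices coexist with an energy of $BV$ type. We reprove that theorem in full by a considerably shorter argument.

We first describe the model and the result. Throughout, $\Omega\subset\RR^2$ is open and bounded, with Lipschitz boundary, and $\Omega_\e:=\Omega\cap\e\ZZ^2$. Given positive integers $N_\e$, we set $\theta_\e:=2\pi/N_\e$ and $\Se:=\{e^{\iota k\theta_\e}: k\in\ZZ\}$, where $\iota$ is the imaginary unit. The energy of $u\colon\Omega_\e\to\Se$ is
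\begin{equation*}
E_\e(u):=\sum_{\nn}\e^2|u(x)-u(x')|^2 .
\end{equation*}
The sum runs over the \emph{bonds} of $\Omega_\e$, that is, the unordered pairs $x,x'\in\Omega_\e$ with $|x-x'|=\e$. Two scales compete in this energy. A vortex costs about $2\pi\e^2|\log\e|$, as in the $XY$ model~\cite{Ali-Cic,Ali-Cic-Pon,ADGP}. A wall of unit length across which the spin turns by an angle $s$, in steps of size $\theta_\e$, costs about $\e\theta_\e s$. To observe the walls in the presence of $M$ vortices one considers
\begin{equation*}
F^M_\e(u):=\frac{1}{\e\theta_\e}E_\e(u)-2\pi M|\log\e|\frac{\e}{\theta_\e}\,.
\end{equation*}

The vortices of $u$ are recorded by the discrete vorticity measure $\mu_u$, see~\eqref{eq:vorticity}. Limits of these measures, in the flat convergence $\fto$, belong to the class $X(\Omega)$ of finite sums $\mu=\sum_h d_h\delta_{x_h}$ with distinct $x_h\in\Omega$ and $d_h\in\ZZ\sm\{0\}$, the empty sum included. For $\mu\in X(\Omega)$ and $u\in BV(\Omega;\Sone)$ the limit energy is
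\begin{equation*}
\EE(\mu,u):=\int_\Omega|\nabla u|_{2,1}\,\dd x+|\DD^{(c)}u|_{2,1}(\Omega)+\JJ(\mu,u;\Omega)\,.
\end{equation*}
Here $|\cdot|_{2,1}$ is the sum of the Euclidean norms of the columns of a matrix. The term $\JJ$, recalled in~\eqref{eq:J}, is the least jump-concentration energy of a Cartesian current that lies over $u$ and has boundary $-\mu\times\llbracket\Sone\rrbracket$.

\begin{theorem}[{\cite[Theorem 1.1]{COR1}}]\label{thm:main}
Let $\e\ll\theta_\e\ll\e|\log\e|$ and let $M\geq0$ be an integer.
\begin{itemize}[leftmargin=2em]
\item[i)] (Compactness) If $u_\e\colon\Omega_\e\to\Se$ and $F^M_\e(u_\e)\leq C$, then along a subsequence $\mu_{u_\e}\fto\mu$ for some $\mu\in X(\Omega)$ with $|\mu|(\Omega)\leq M$. When $|\mu|(\Omega)=M$, a further subsequence of $u_\e$ converges in $L^1(\Omega;\RR^2)$ to some $u\in BV(\Omega;\Sone)$.
\item[ii)] ($\Gamma$-liminf inequality) Let $\mu\in X(\Omega)$ with $|\mu|(\Omega)=M$ and let $u\in BV(\Omega;\Sone)$. Every sequence $u_\e\colon\Omega_\e\to\Se$ with $\mu_{u_\e}\fto\mu$ and $u_\e\to u$ in $L^1(\Omega;\RR^2)$ satisfies
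\begin{equation*}
\EE(\mu,u)\leq\liminf_{\e\to0}F^M_\e(u_\e)\,.
\end{equation*}
\item[iii)] ($\Gamma$-limsup inequality) For all $\mu$ and $u$ as in ii), some sequence $u_\e\colon\Omega_\e\to\Se$ with $\mu_{u_\e}\fto\mu$ and $u_\e\to u$ in $L^1(\Omega;\RR^2)$ satisfies
\begin{equation*}
\limsup_{\e\to0}F^M_\e(u_\e)\leq\EE(\mu,u)\,.
\end{equation*}
\end{itemize}
\end{theorem}

The only earlier proof we know is the one in~\cite{COR1}, which draws several results on currents from~\cite{COR2}. Its longest part is iii). There the target map is regularized by the approximation theorem for Cartesian currents and is then made piecewise constant on a mesoscopic grid. Transitions are built by hand across the sides of the grid and are joined to the vortex cores through dyadic layers of squares.

We replace this construction by one inequality. Let $\proj\colon\Sone\to\Se$ round the phase down to a multiple of $\theta_\e$, and let $\geo$ be the geodesic distance. Then for all $a,b\in\Sone$
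\begin{equation}\label{eq:key}
\frac{1}{\theta_\e}\int_0^{\theta_\e}\big|\proj(e^{\iota t}a)-\proj(e^{\iota t}b)\big|^2\,\dd t\leq\geo(a,b)^2+\theta_\e\,\geo(a,b)\,.
\end{equation}
We apply it on each bond to the values of a map $v$ that is smooth outside $M$ simple vortices. The first term on the right sums to the vortex energy and the second to the anisotropic total variation of $v$. Hence $\proj(e^{\iota t_\e}v)$ is a recovery sequence for suitable constants $t_\e$. The same formula is used near the vortices and far from them, so there is nothing to join.

The second simplification is to work with phases. In Proposition~\ref{prop:formula} we show that $\EE(\mu,u)$ is the infimum of the anisotropic masses of the measures $j$ that satisfy $\curl j=2\pi\mu$ and, away from the vortices, are locally gradients of $BV$ liftings of $u$. Currents are not used after that point. The reduction to smooth maps becomes the mollification of a scalar function, and the lower bound needs no closure theorem for currents. The case $M=0$ requires no separate treatment.

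Apart from textbook material, we quote three results. The first is the compactness and lower bound for the $XY$ model in~\cite{ADGP}, which~\cite{COR1} also takes as an input. The second is the structure theorem of~\cite{GMS-S1}, on which the definition of $\JJ$ rests. The third is the existence of $BV$ liftings~\cite{GMS-S1,Dav-Ign}, used only to see that $\EE$ is finite. No result of~\cite{COR1,COR2,COR3} is assumed.

Several of the ideas come from elsewhere. The link between Cartesian currents, liftings, and relaxed energies goes back to Giaquinta, Modica, and Sou\v{c}ek~\cite{GMS-S1}, see also~\cite{BMP,Ign}; Proposition~\ref{prop:formula} adapts it to the present setting. Our use of the Hahn--Banach Theorem is the duality argument familiar from minimal connections~\cite{BCL,BMP}. Shifting a signal at random before rounding it is known as dithering~\cite{Gra-Sto}, and~\eqref{eq:key} is the classical computation of the variance of a randomly rounded number. D\'avila and Ignat~\cite{Dav-Ign} average over rotations in a similar way to select a lifting. Finally, we follow~\cite{COR1} in estimating the energy away from the vortices (Step~1 of Proposition~\ref{prop:lower}) and in splitting multiple vortices.

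\section{Notation and preliminaries}

We identify $\RR^2$ with $\CC$ and set $a^\perp:=\iota a$. The relation $\alpha_\e\ll\beta_\e$ means $\alpha_\e/\beta_\e\to0$, and constants $C$ never depend on $\e$. For a vector or an $\RR^2$-valued measure $j=(j^1,j^2)$ we put $|j|_1:=|j^1|+|j^2|$. The curl of a measure is the distribution $\langle\curl j,\zeta\rangle:=-\int\nabla^\perp\zeta\cdot\dd j$. The flat norm is
\begin{equation*}
\|\mu\|_{\mathrm f}:=\sup\big\{\langle\mu,\zeta\rangle:\zeta\in C^{0,1}_c(\Omega),\ \|\nabla\zeta\|_\infty\leq1\big\}\,,
\end{equation*}
and $\mu_\e\fto\mu$ means $\|\mu_\e-\mu\|_{\mathrm f}\to0$. For $\mu\in X(\Omega)$ we write $\Omega_\mu:=\Omega\sm\supp\mu$.

Our notation for $BV$ functions is that of~\cite{AFP}. In particular, $\tilde u$ is the approximate limit, $u^\pm$ are the traces on an oriented rectifiable set, and $\tD u=\nabla u\,\dd x+\DD^{(c)}u$ is the diffuse part of $\DD u$. Besides the chain rule~\cite[Theorem 3.96]{AFP}, we use the following standard facts in the plane. The derivative of a $BV$ function does not charge points, and finite sets are removable for bounded $BV$ functions. For real-valued $\varphi$ one has $|\DD e^{\iota\varphi}|\leq|\DD\varphi|$. A finite curl-free measure on a ball $B$ is the derivative of a function in $BV(B)$.

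\subsection{Discrete vorticity and the $XY$ model}

For $x\in\e\ZZ^2$ let $Q_\e(x):=x+[0,\e]^2$. A spin field $u\colon\Omega_\e\to\Sone$ is extended arbitrarily to $\e\ZZ^2$ and is identified with the function equal to $u(x)$ on $x+[0,\e)^2$. Write $u=e^{\iota\psi}$ with $\psi\in[0,2\pi)$. For neighboring sites $x,x'$ let $\beta_u(x,x')$ be the representative of $\psi(x')-\psi(x)$ modulo $2\pi$ in $[-\pi,\pi]$, the values $\pm\pi$ being left unchanged. Thus $\beta_u$ is antisymmetric and $|\beta_u(x,x')|=\geo(u(x),u(x'))$. Let $2\pi d_u(x)$ be the sum of $\beta_u$ over the four sides of $Q_\e(x)$, oriented counterclockwise. The discrete vorticity measure is\footnote{In~\cite{ADGP} the masses sit at the centers of the squares. In~\cite{COR1,COR2} squares that meet $\de\Omega$ are also counted, $u$ being extended with comparable energy as specified in~\cite[Section 2.2]{COR2}. A square with $d_u\neq0$ has a side with $|\beta_u|\geq\pi/2$, so there are at most $C\e^{-2}E_\e(u)$ such squares. The conventions therefore differ by at most $C\e^{-1}E_\e(u)$ in the flat norm, which tends to zero when $E_\e(u)\leq C\e^2|\log\e|$.}
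\begin{equation}\label{eq:vorticity}
\mu_u:=\sum_{Q_\e(x)\subset\Omega}d_u(x)\,\delta_{x+(\e,\e)}\,.
\end{equation}

Let $E_\e(u;A)$ be the energy of the bonds with both endpoints in $A$. The following result is~\cite[Theorem 3.1]{ADGP}, in our normalization. It does not involve the constraint $u_\e\in\Se$.

\begin{proposition}[$XY$ model]\label{prop:XY}
Let $u_\e\colon\Omega_\e\to\Sone$ satisfy $E_\e(u_\e)\leq C\e^2|\log\e|$.
\begin{itemize}[leftmargin=2em]
\item[a)] Along a subsequence, $\mu_{u_\e}\fto\mu$ for some $\mu\in X(\Omega)$.
\item[b)] If $\mu_{u_\e}\fto\sum_hd_h\delta_{x_h}\in X(\Omega)$, then for every $h$ and every small $\rho>0$
\begin{equation*}
\liminf_{\e\to0}\Big(\frac{1}{\e^2}E_\e\big(u_\e;B_\rho(x_h)\big)-2\pi|d_h||\log\e|\Big)>-\infty\,.
\end{equation*}
\end{itemize}
\end{proposition}

\subsection{Phase gradients}

The following objects will take the place of currents.

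\begin{definition}
Let $O\subset\RR^2$ be open and let $u\colon O\to\Sone$. An $\RR^2$-valued Radon measure $j$ on $O$ is a \emph{phase gradient} of $u$ if $O$ is covered by open balls $B\subset O$ in each of which
\begin{equation*}
u=e^{\iota\psi}\quad\text{and}\quad j=\DD\psi\qquad\text{for some }\psi\in BV(B)\,.
\end{equation*}
We call $\psi$ a \emph{local phase} of $(u,j)$. For $\mu\in X(\Omega)$ and $u\in BV(\Omega;\Sone)$, we denote by $\PP(\mu,u)$ the set of finite phase gradients $j$ of $u$ in $\Omega_\mu$ which, extended by zero to $\supp\mu$, satisfy $\curl j=2\pi\mu$ in $\Omega$.
\end{definition}

On the intersection of their balls, two local phases of $(u,j)$ differ by a constant in $2\pi\ZZ$. A smooth $\Sone$-valued map $v$ has the phase gradient $j(v):=v^1\nabla v^2-v^2\nabla v^1$. By a \emph{vortex map} we mean a finite product
\begin{equation}\label{eq:vortex map}
w(x)=\prod_k\Big(\frac{x-a_k}{|x-a_k|}\Big)^{n_k}
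\end{equation}
with \emph{poles} $a_k\in\RR^2$ and \emph{degrees} $n_k\in\ZZ$. It satisfies
\begin{equation}\label{eq:jw}
j(w)=\sum_kn_k\frac{(x-a_k)^\perp}{|x-a_k|^2}\in L^1_{\rm loc}(\RR^2;\RR^2)\,,\qquad\curl j(w)=2\pi\sum_kn_k\delta_{a_k}\,.
\end{equation}

\begin{lemma}[Factorization]\label{lem:factor}
Let $V\subset\Omega$ be finite and let $j$ be a finite phase gradient of $u$ in $\Omega\sm V$, extended by zero to $V$. Then there are a vortex map $w$ with poles in $V\cup(\RR^2\sm\overline\Omega)$ and a function $\varphi\in BV(\Omega)$ such that
\begin{equation*}
u=we^{\iota\varphi}\quad\text{and}\quad j=j(w)+\DD\varphi\qquad\text{in }\Omega\,.
\end{equation*}
In particular, $\curl j$ is a linear combination of Dirac masses at points of $V$.
\end{lemma}

\begin{proof}
Let $O:=\Omega\sm V$. Since $\de\Omega$ is Lipschitz, $\RR^2\sm O$ has finitely many bounded components, and each of them is a point of $V$ or contains a point outside $\overline\Omega$. Pick such points $a_1,\dots,a_m$, one in each component. The winding numbers $\ind(\cdot,a_k)$ give an isomorphism $H_1(O;\ZZ)\cong\ZZ^m$ (Alexander duality; cf.\ \cite[Chapter 4, Section 4.7]{Ahl}).

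A local phase of $(u,j)$ can be continued uniquely along any path in $O$. Its increment along closed paths defines a homomorphism $H_1(O;\ZZ)\to2\pi\ZZ$, which must have the form $\gamma\mapsto2\pi\sum_kn_k\ind(\gamma,a_k)$ with $n_k\in\ZZ$. The smooth local phases of the map $w$ in~\eqref{eq:vortex map} have the same increments. The difference of the two phases is therefore a single-valued function $\varphi\in BV_{\rm loc}(O)$, with $u=we^{\iota\varphi}$ and $\DD\varphi=j-j(w)$ in $O$.

The measure $j-j(w)$ is finite and $V$ is removable, so the truncations of $\varphi$ lie in $BV(\Omega)$ and have equibounded variation. The Poincar\'e inequality on each component of $\Omega$ gives $\varphi\in BV(\Omega)$. Finally, none of $j$, $j(w)$, $\DD\varphi$ charges $V$.
\end{proof}

\section{Currents}

In this section we recall the definition of $\JJ$ and express $\EE$ through phase gradients. Our reference for currents is~\cite{GMS-I}.

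\subsection{Cartesian currents and the limit energy}

Let $O\subset\RR^2$ be open and bounded. Points of $O\times\RR^2$ are written $(x,y)$, and $\dd x:=\dd x^1\wedge\dd x^2$, $\widehat x^1:=x^2$, $\widehat x^2:=x^1$. The class $\cart(O\times\Sone)$ consists of the integer multiplicity (i.m.) rectifiable $2$-currents $T$ in $O\times\RR^2$ that have finite mass, are supported in $O\times\Sone$, have no boundary in $O\times\RR^2$, project onto $\llbracket O\rrbracket$, and satisfy $T(\phi\,\dd x)\geq0$ for $\phi\geq0$.

We state the structure theorem of~\cite[Section 3, Theorems 1, 5, 6]{GMS-S1} with the jump and concentration parts combined, as in~\cite[Section 3.4]{COR1}. It is local, so it requires no regularity of $\de O$.

\begin{theorem}[Structure Theorem]\label{thm:structure}
Let $T\in\cart(O\times\Sone)$. There are a unique map $u=u_T\in BV(O;\Sone)$, a countably $\HH^1$-rectifiable set $J_T\supset J_u$ with unit normal $\nu_T$, and an $\HH^1$-integrable function $\alpha_T\colon J_T\to\RR$ with $u^+=e^{\iota\alpha_T}u^-$ $\HH^1$-a.e.\ on $J_T$, such that for all $\phi\in C^\infty_c(O\times\RR^2)$ and $l,m\in\{1,2\}$
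\begin{align}
T(\phi\,\dd x)&=\int_O\phi(x,u(x))\,\dd x\,,\label{eq:horizontal}\\
(-1)^l\,T(\phi\,\dd\widehat x^l\wedge\dd y^m)&=\int_O\phi(x,\tilde u(x))\,\dd\tD_lu^m+\int_{J_T}\Big(\int_{\gamma^T_x}\phi(x,y)\,\dd y^m\Big)\nu_T^l\,\dd\HH^1,\label{eq:mixed}
\end{align}
where $\gamma^T_x$ is the arc $[0,1]\ni t\mapsto e^{\iota t\alpha_T(x)}u^-(x)$.
\end{theorem}

The arc $\gamma^T_x$ may wind several times around $\Sone$. Its length is $\ell_T(x):=|\alpha_T(x)|$. As in~\cite{COR1}, a current $T\in\cart(\Omega_\mu\times\Sone)$ is regarded as a current in $\Omega\times\RR^2$ with no mass over $\supp\mu$, and one defines
\begin{align}
\Adm(\mu,u;\Omega)&:=\big\{T\in\cart(\Omega_\mu\times\Sone):\ u_T=u\,,\ \de T=-\mu\times\llbracket\Sone\rrbracket\text{ in }\Omega\times\RR^2\big\}\,,\notag\\
\JJ(\mu,u;\Omega)&:=\inf\Big\{\int_{J_T}\ell_T\,|\nu_T|_1\,\dd\HH^1:\ T\in\Adm(\mu,u;\Omega)\Big\}\,.\label{eq:J}
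\end{align}

\subsection{Phase gradients associated to currents}

Let $T\in\cart(\Omega_\mu\times\Sone)$ and $u=u_T$. Since $T$ is rectifiable and carried by $\Omega\times\Sone$, its action on a form depends only on the pull-back of the form to this manifold. We may thus work on $\Omega\times\Sone$, where the angle form $\dd\vartheta=y^1\dd y^2-y^2\dd y^1$ is closed. Define a finite measure $j_T$ on $\Omega$ by
\begin{equation}\label{eq:jT}
\int_\Omega\zeta\,\dd j_T^l:=(-1)^l\,T(\zeta\,\dd\widehat x^l\wedge\dd\vartheta)\,,\qquad\zeta\in C^\infty_c(\Omega)\,.
\end{equation}
By~\eqref{eq:mixed},
\begin{equation}\label{eq:jT explicit}
j_T=\sigma+\alpha_T\,\nu_T\,\HH^1\mres J_T\,,\qquad\text{where }\sigma:=\tilde u^1\tD u^2-\tilde u^2\tD u^1.
\end{equation}
The chain rule applied to $|u|^2=1$ gives $\tilde u\cdot\tD_lu=0$, and hence
\begin{equation}\label{eq:diffuse}
\tD_lu=\iota\tilde u\,\sigma^l\,,\qquad l=1,2\,.
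\end{equation}
In particular $|\sigma^l|=|\tD_lu|$. The two terms of $j_T$ are mutually singular, so
\begin{equation}\label{eq:mass}
|j_T|_1(\Omega)=\int_\Omega|\nabla u|_{2,1}\,\dd x+|\DD^{(c)}u|_{2,1}(\Omega)+\int_{J_T}\ell_T\,|\nu_T|_1\,\dd\HH^1 .
\end{equation}

\begin{lemma}[Boundary and curl]\label{lem:boundary}
A current $T\in\cart(\Omega_\mu\times\Sone)$ satisfies $\de T=-\mu\times\llbracket\Sone\rrbracket$ in $\Omega\times\RR^2$ if and only if $\curl j_T=2\pi\mu$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $\omega$ be a smooth, compactly supported $1$-form on $\Omega\times\Sone$. Let $g(x,\vartheta)$ be its coefficient of $\dd\vartheta$, let $\zeta(x)$ be the mean of $g(x,\cdot)$, and set $f(x,\vartheta):=\int_0^\vartheta(g(x,s)-\zeta(x))\,\dd s$. Then $f$ is periodic in $\vartheta$ and
\begin{equation*}
\omega=\dd f+\zeta\,\dd\vartheta+\omega',
\end{equation*}
where $\omega'$ involves only $\dd x^1$ and $\dd x^2$. Let $\eta_\rho(x)$ be a cut-off function that equals $1$ near $\supp\mu$, vanishes outside the $\rho$-neighborhood of $\supp\mu$, and satisfies $|\nabla\eta_\rho|\leq C/\rho$. Since $T$ has no boundary over $\Omega_\mu$,
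\begin{equation*}
T(\dd\omega')=T\big(\dd(\eta_\rho\omega')\big)=T(\eta_\rho\,\dd\omega')+T(\dd\eta_\rho\wedge\omega')\,.
\end{equation*}
As $\rho\to0$, the first term on the right vanishes by dominated convergence and the second is $O(\rho)$ by~\eqref{eq:horizontal}. Therefore $T(\dd\omega')=0$, and~\eqref{eq:jT} gives
\begin{equation*}
\de T(\omega)=T(\dd\zeta\wedge\dd\vartheta)=\int_\Omega\nabla^\perp\zeta\cdot\dd j_T=-\langle\curl j_T,\zeta\rangle\,.
\end{equation*}
The claim follows because $(\mu\times\llbracket\Sone\rrbracket)(\omega)=2\pi\langle\mu,\zeta\rangle$ and every $\zeta\in C_c^\infty(\Omega)$ arises in this way.
\end{proof}

\begin{proposition}[The limit energy in terms of phases]\label{prop:formula}
For all $\mu\in X(\Omega)$ and $u\in BV(\Omega;\Sone)$,
\begin{equation*}
\EE(\mu,u)=\inf\big\{|j|_1(\Omega):j\in\PP(\mu,u)\big\}<+\infty\,.
\end{equation*}
\end{proposition}

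\begin{proof}
By~\eqref{eq:mass}, it suffices to show that $T\mapsto j_T$ maps $\Adm(\mu,u;\Omega)$ onto $\PP(\mu,u)$, and that the latter set is not empty.

\smallskip
\noindent\underline{Step 1} (from currents to phases). Let $T\in\Adm(\mu,u;\Omega)$. Lemma~\ref{lem:boundary} gives $\curl j_T=2\pi\mu$, so in any ball $B\subset\Omega_\mu$ we have $j_T=\DD\psi$ with $\psi\in BV(B)$. By~\eqref{eq:jT explicit}, $\tD\psi=\sigma$ and $\psi$ jumps only on $J_T$, where $\psi^+-\psi^-=\alpha_T$. Hence the $BV$ function $ue^{-\iota\psi}$ has no jump part. By the chain rule and~\eqref{eq:diffuse}, its diffuse derivatives are $e^{-\iota\tilde\psi}(\tD_lu-\iota\tilde u\sigma^l)=0$. It is therefore constant. After adding a constant to $\psi$ we get $u=e^{\iota\psi}$ in $B$, and thus $j_T\in\PP(\mu,u)$.

\smallskip
\noindent\underline{Step 2} (from phases to currents). Let $j\in\PP(\mu,u)$ and let $\psi\in BV(B)$ be a local phase. The boundary of the subgraph of $\psi$, suitably oriented, is an i.m.\ rectifiable current $G_\psi$ without boundary in $B\times\RR$. Its mass over a Borel set $A\subset B$ is at most $|A|+|\DD\psi|(A)$, and
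\begin{equation}\label{eq:graph}
G_\psi(\phi(x,t)\,\dd x)=\int_B\phi(x,\psi(x))\,\dd x\,,\qquad G_\psi(\zeta(x)\,\dd\widehat x^l\wedge\dd t)=(-1)^l\int_B\zeta\,\dd\DD_l\psi\,,
\end{equation}
see~\cite[Sections 4.1.5 and 4.2.4]{GMS-I}. Let $\chi(x,t):=(x,e^{\iota t})$. As $\chi$ is a local isometry onto $B\times\Sone$ and $G_\psi$ has finite mass, $\chi_\#G_\psi$ is i.m.\ rectifiable and obeys the same mass bound. It has no boundary over $B$: indeed, $G_\psi(\dd(\eta(t/R)\chi^\#\omega))=0$ for a cut-off function $\eta$ equal to $1$ near $0$, and we can let $R\to+\infty$.

The current $\chi_\#G_\psi$ does not change when a multiple of $2\pi$ is added to $\psi$. These local currents therefore patch together to a current $T$ over $\Omega_\mu$, of mass at most $|\Omega|+|j|(\Omega)$. From~\eqref{eq:graph} and $\chi^\#\dd\vartheta=\dd t$ we obtain $T\in\cart(\Omega_\mu\times\Sone)$, $u_T=u$, and $j_T=j$. By Lemma~\ref{lem:boundary}, $T\in\Adm(\mu,u;\Omega)$.

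\smallskip
\noindent\underline{Step 3} (finiteness). Let $w$ be the vortex map with poles $x_h$ and degrees $d_h$. Every map in $BV(\Omega;\Sone)$ has a lifting in $BV(\Omega)$, see~\cite{Dav-Ign}. Hence $u\overline w=e^{\iota\varphi}$ with $\varphi\in BV(\Omega)$, and $j(w)+\DD\varphi\in\PP(\mu,u)$ by~\eqref{eq:jw}.
\end{proof}

\subsection{Phase gradients associated to spin fields}

For a spin field $u$ we set
\begin{equation*}
j_\e(u):=\sum_{x\in\e\ZZ^2}\sum_{l=1}^2\beta_u(x,x+\e e_l)\,e_l\,\HH^1\mres\big(Q_\e(x)\cap Q_\e(x+\e e_l)\big)\,.
\end{equation*}
This measure plays the role of the graph current $G_u$ of~\cite{COR1}.

\begin{lemma}\label{lem:discrete}
The measure $j_\e(u)$ is a phase gradient of $u$ in $\RR^2\sm\e\ZZ^2$, and $|\DD u|\leq|j_\e(u)|_1$. If $A\compact\Omega$ is open and $\e$ is small, then $\curl j_\e(u)=2\pi\mu_u$ in $A$.
\end{lemma}

\begin{proof}
Across the side $Q_\e(x)\cap Q_\e(x+\e e_l)$, the piecewise constant map $u$ is multiplied by $e^{\iota\beta_u(x,x+\e e_l)}$. This gives the first two claims. For the last one, we compute $-\int\nabla^\perp\zeta\cdot\dd j_\e(u)$ by integrating along each side. The result is a combination of the values of $\zeta$ at lattice points. The coefficient of $\zeta(p)$, for $p=x+(\e,\e)$, is
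\begin{equation*}
\beta_u(x,x+\e e_1)+\beta_u(x+\e e_1,p)-\beta_u(x+\e e_2,p)-\beta_u(x,x+\e e_2)=2\pi d_u(x)\,.\qedhere
\end{equation*}
\end{proof}

\section{Proofs}

\subsection{Compactness and lower bound}

Parts i) and ii) of Theorem~\ref{thm:main} both follow from the next statement.

\begin{proposition}[Convergence of phase gradients]\label{prop:lower}
Assume $\e\ll\theta_\e\leq C\e|\log\e|$. Let $u_\e\colon\Omega_\e\to\Se$ satisfy $\mu_{u_\e}\fto\mu\in X(\Omega)$ and $F^M_\e(u_\e)\leq L$, where $M=|\mu|(\Omega)$ and $L\in\RR$. Then a subsequence of $u_\e$ converges in $L^1(\Omega;\RR^2)$ to some $u\in BV(\Omega;\Sone)$, and there is $j\in\PP(\mu,u)$ with $|j|_1(\Omega)\leq L$.
\end{proposition}

\begin{proof}
We write $j_\e:=j_\e(u_\e)$ and $\mu=\sum_hd_h\delta_{x_h}$. The assumptions imply $E_\e(u_\e)\leq C\e^2|\log\e|$.

\smallskip
\noindent\underline{Step 1} (bounds away from the vortices). For $a,b\in\Se$ and small $\e$ we have
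\begin{equation}\label{eq:chord}
|a-b|^2\geq(1-\theta_\e^2)\,\theta_\e\,\geo(a,b)\,.
\end{equation}
Indeed, $s:=\geo(a,b)$ is a multiple of $\theta_\e$. If $s\geq3\theta_\e$, then $|a-b|^2\geq4s^2/\pi^2\geq\theta_\e s$. If $s\in\{0,\theta_\e,2\theta_\e\}$, we use $|a-b|^2=2-2\cos s\geq s^2(1-s^2/12)$.

Let $A\compact\Omega_\mu$ be open. Fix a small $\rho>0$ such that the balls $B_{2\rho}(x_h)$ are disjoint and contained in $\Omega\sm A$. For small $\e$, the bonds that contribute to $|j_\e|_1(A)$ have their endpoints in $\Omega\sm\bigcup_hB_\rho(x_h)$. By~\eqref{eq:chord} and Proposition~\ref{prop:XY}~b),
\begin{equation*}
(1-\theta_\e^2)\,|j_\e|_1(A)\leq\frac{1}{\e\theta_\e}\Big(E_\e(u_\e)-\sum_hE_\e\big(u_\e;B_\rho(x_h)\big)\Big)\leq F^M_\e(u_\e)+C\frac{\e}{\theta_\e}\,.
\end{equation*}
Thus $\limsup_\e|j_\e|_1(A)\leq L$ for every such $A$, and the same bound holds for $|\DD u_\e|(A)$. Along a diagonal subsequence, $u_\e\to u$ in $L^1_{\rm loc}(\Omega_\mu;\RR^2)$ and $j_\e\to j$ locally weakly* in $\Omega_\mu$, where $|\DD u|(\Omega_\mu)\leq L$ and $|j|_1(\Omega_\mu)\leq L$. Since $|u_\e|=1$, the convergence holds in $L^1(\Omega;\RR^2)$ and $u\in BV(\Omega;\Sone)$. It remains to prove that $j\in\PP(\mu,u)$.

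\smallskip
\noindent\underline{Step 2} ($j$ is a phase gradient of $u$). Fix a ball $B\compact\Omega_\mu$ and set $\kappa_\e:=2\pi\|\mu_{u_\e}-\mu\|_{\mathrm f}$, which tends to $0$. By Lemma~\ref{lem:discrete},
\begin{equation*}
\Big|\int_B\nabla^\perp\zeta\cdot\dd j_\e\Big|=2\pi|\langle\mu_{u_\e}-\mu,\zeta\rangle|\leq\kappa_\e\|\nabla^\perp\zeta\|_\infty\qquad\text{for all }\zeta\in C^\infty_c(B)\,.
\end{equation*}
By the Hahn--Banach Theorem, the functional $\nabla^\perp\zeta\mapsto\int_B\nabla^\perp\zeta\cdot\dd j_\e$ extends to $C_0(B;\RR^2)$ with norm at most $\kappa_\e$. In other words, there is a measure $m_\e$ with $|m_\e|(B)\leq\kappa_\e$ and $\curl(j_\e-m_\e)=0$ in $B$. Write $j_\e-m_\e=\DD\varphi_\e$, where $\varphi_\e\in BV(B)$ has mean zero. By Step~1 the functions $\varphi_\e$ are bounded in $BV(B)$. Along a subsequence they converge in $L^1(B)$ to some $\varphi\in BV(B)$, and $\DD\varphi=j$ in $B$.

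Near any point of $B\sm\e\ZZ^2$ the pair $(u_\e,j_\e)$ has a local phase $\psi$, and there
\begin{equation*}
|\DD(u_\e e^{-\iota\varphi_\e})|=|\DD e^{\iota(\psi-\varphi_\e)}|\leq|\DD(\psi-\varphi_\e)|=|m_\e|\,.
\end{equation*}
The derivative of $u_\e e^{-\iota\varphi_\e}\in BV(B;\RR^2)$ does not charge the finite set $B\cap\e\ZZ^2$. Hence $|\DD(u_\e e^{-\iota\varphi_\e})|(B)\leq\kappa_\e$, and the limit $ue^{-\iota\varphi}$ is constant in $B$. Up to an additive constant, $\varphi$ is therefore a local phase of $(u,j)$.

\smallskip
\noindent\underline{Step 3} (the curl of $j$). By Lemma~\ref{lem:factor}, $\curl j=\sum_hc_h\delta_{x_h}$ in $\Omega$ for some $c_h\in\RR$. Let $\zeta\in C^\infty_c(\Omega)$ equal $1$ near $x_h$ and $0$ near the other atoms of $\mu$. Then $\nabla\zeta$ has compact support in $\Omega_\mu$, so
\begin{equation*}
c_h=-\int_\Omega\nabla^\perp\zeta\cdot\dd j=-\lim_{\e\to0}\int_\Omega\nabla^\perp\zeta\cdot\dd j_\e=\lim_{\e\to0}2\pi\langle\mu_{u_\e},\zeta\rangle=2\pi d_h\,.\qedhere
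\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} i) and ii)]
If $F^M_\e(u_\e)\leq C$, then $\theta_\e\ll\e|\log\e|$ gives
\begin{equation*}
E_\e(u_\e)\leq(2\pi M+o(1))\,\e^2|\log\e|\,.
\end{equation*}
By Proposition~\ref{prop:XY}~a), $\mu_{u_\e}\fto\mu\in X(\Omega)$ along a subsequence. Summing the estimate in b) over disjoint balls gives $|\mu|(\Omega)\leq M$. If equality holds, Proposition~\ref{prop:lower} provides the limit $u$. This proves i).

For ii), let $L$ be any real number larger than $\liminf_\e F^M_\e(u_\e)$. Then $F^M_\e(u_\e)\leq L$ along a subsequence, and Propositions~\ref{prop:lower} and~\ref{prop:formula} yield $\EE(\mu,u)\leq L$.
\end{proof}

\subsection{Upper bound}

In this subsection we only need $\e\ll\theta_\e\ll1$. The rounding map is
\begin{equation*}
\proj(e^{\iota s}):=\exp\big(\iota\theta_\e\lfloor s/\theta_\e\rfloor\big)\,,\qquad s\in\RR\,.
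\end{equation*}
It is well defined because $2\pi/\theta_\e$ is an integer.

\begin{lemma}[Rounding after a rotation]\label{lem:round}
For every $v\colon\Omega_\e\to\Sone$ there is $u\colon\Omega_\e\to\Se$ such that $\geo(u,v)\leq\theta_\e$ on $\Omega_\e$ and
\begin{equation}\label{eq:round}
\frac{1}{\e\theta_\e}E_\e(u)\leq\frac{\e}{\theta_\e}\sum_{\nn}|\beta_v(x,x')|^2+\e\sum_{\nn}|\beta_v(x,x')|\,.
\end{equation}
\end{lemma}

\begin{proof}
We first prove~\eqref{eq:key}. Exchanging $a$ and $b$ if necessary, we write $a=e^{\iota s}$ and $b=e^{\iota(s+\beta)}$ with $\beta=\geo(a,b)=(k+p)\theta_\e$, where $k\geq0$ is an integer and $p\in[0,1)$. The integer
\begin{equation*}
\big\lfloor(s+t+\beta)/\theta_\e\big\rfloor-\big\lfloor(s+t)/\theta_\e\big\rfloor
\end{equation*}
equals $k+1$ for a fraction $p$ of the values $t\in[0,\theta_\e)$ and equals $k$ for the others. Chords are shorter than arcs, so the left-hand side of~\eqref{eq:key} is at most
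\begin{equation*}
\theta_\e^2\big((1-p)k^2+p(k+1)^2\big)=\beta^2+\theta_\e^2\,p(1-p)\leq\beta^2+\theta_\e\beta\,.
\end{equation*}

Now let $u_t:=\proj(e^{\iota t}v)$ for $t\in[0,\theta_\e)$. The rotation increases the phase by less than $\theta_\e$ and the rounding decreases it by less than $\theta_\e$, so $\geo(u_t,v)\leq\theta_\e$. Summing~\eqref{eq:key} over the bonds shows that the mean over $t$ of $\frac{1}{\e\theta_\e}E_\e(u_t)$ is at most the right-hand side of~\eqref{eq:round}. Hence $u=u_t$ satisfies~\eqref{eq:round} for some $t$.
\end{proof}

\begin{proposition}[Upper bound for smooth maps with simple vortices]\label{prop:smooth}
Assume $\e\ll\theta_\e\ll1$. Let $w$ be a vortex map whose poles in $\overline\Omega$ are distinct points $a_1,\dots,a_M\in\Omega$, of degrees $n_k=\pm1$. Let $\varphi\in C^\infty(\RR^2)$ and $v:=we^{\iota\varphi}$. Then there are $u_\e\colon\Omega_\e\to\Se$ with $u_\e\to v$ in $L^1(\Omega;\RR^2)$, $\mu_{u_\e}\fto\sum_{k=1}^Mn_k\delta_{a_k}$, and
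\begin{equation*}
\limsup_{\e\to0}F^M_\e(u_\e)\leq\int_\Omega|j(v)|_1\,\dd x\,.
\end{equation*}
\end{proposition}

\begin{proof}
Set $v:=1$ at the poles and let $u_\e$ be given by Lemma~\ref{lem:round}, applied to $v|_{\Omega_\e}$. Then $u_\e\to v$ at every point of $\Omega\sm\{a_1,\dots,a_M\}$, hence in $L^1(\Omega;\RR^2)$.

Let $r(x):=\min\{1,|x-a_1|,\dots,|x-a_M|\}$. Since $j(v)=j(w)+\nabla\varphi$, formula~\eqref{eq:jw} shows that
\begin{equation}\label{eq:pointwise}
|j(v)|\leq\frac1r+C\,,\qquad|\nabla j(v)|\leq\frac{C}{r^2}
\end{equation}
in a bounded neighborhood $\Omega'$ of $\overline\Omega$.

\smallskip
\noindent\underline{Step 1} (energy). For $x\in\Omega_\e$ put $b_l(x):=|\beta_v(x,x+\e e_l)|$. Call $x$ \emph{regular} if $r\geq2\e$ on $Q_\e(x)$. In that case the values of $r$ on $Q_\e(x)$ differ at most by a factor $2$, and~\eqref{eq:pointwise} gives
\begin{equation*}
b_l(x)\leq\int_0^\e|j^l(v)(x+se_l)|\,\dd s\leq\e\,|j^l(v)(z)|+\frac{C\e^2}{r(z)^2}\qquad\text{for all }z\in Q_\e(x)\,.
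\end{equation*}
We average this inequality and its square over $z$. Using~\eqref{eq:pointwise} and $\e\leq r\leq1$, we obtain
\begin{equation*}
\e\sum_{l=1}^2b_l(x)\leq\int_{Q_\e(x)}\Big(|j(v)|_1+\frac{C\e}{r^2}\Big)\dd z\,,\qquad
\sum_{l=1}^2b_l(x)^2\leq\int_{Q_\e(x)}\Big(\frac{1}{r^2}+\frac Cr+\frac{C\e}{r^3}\Big)\dd z\,.
\end{equation*}
On $\Omega'\cap\{r\geq\e\}$, the integrals of $r^{-1}$ and $\e r^{-3}$ are bounded and the integral of $r^{-2}$ is at most $2\pi M|\log\e|+C$. The number of sites that are not regular is bounded, and $b_l\leq\pi$ at each of them. All the squares lie in the $2\e$-neighborhood of $\Omega$, and $|\de\Omega|=0$. Summing over $x\in\Omega_\e$, we find
\begin{equation*}
\e\sum_{\nn}|\beta_v(x,x')|\leq\int_\Omega|j(v)|_1\,\dd x+o(1)\,,\qquad\sum_{\nn}|\beta_v(x,x')|^2\leq2\pi M|\log\e|+C\,.
\end{equation*}
By~\eqref{eq:round}, $F^M_\e(u_\e)\leq\int_\Omega|j(v)|_1\,\dd x+C\e/\theta_\e+o(1)$, which is the required bound.

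\smallskip
\noindent\underline{Step 2} (vorticity). Write $u_\e=ve^{\iota\tau_\e}$ on $\Omega_\e$, with $|\tau_\e|\leq\theta_\e$. For small $\e$, every bond whose segment $[x,x']$ lies in $\Omega\cap\{r\geq2\e\}$ satisfies
\begin{equation}\label{eq:increments}
\beta_{u_\e}(x,x')=\int_{[x,x']}j(v)\cdot\dd z+\tau_\e(x')-\tau_\e(x)\,.
\end{equation}
Indeed, the two sides agree modulo $2\pi$, and by~\eqref{eq:pointwise} the right-hand side has modulus at most $\frac12+C\e+2\theta_\e<\pi$. When~\eqref{eq:increments} is summed along a closed lattice path, the terms $\tau_\e$ cancel.

Let $R_k$ be the square of side $6\e$, with sides parallel to the axes, centered at a lattice point nearest to $a_k$. Every $Q_\e(x)\subset\Omega$ that is not contained in some $R_k$ lies in $\{r\geq2\e\}$, and summing~\eqref{eq:increments} along its boundary gives $d_{u_\e}(x)=0$. The boundary $\de R_k$ also lies in $\{r\geq2\e\}$, and summing along it gives $\sum_{Q_\e(x)\subset R_k}d_{u_\e}(x)=n_k$. Thus $\mu_{u_\e}$ has bounded mass, is concentrated within distance $C\e$ of the points $a_k$, and has total charge $n_k$ near $a_k$. It follows that $\|\mu_{u_\e}-\sum_{k=1}^Mn_k\delta_{a_k}\|_{\mathrm f}\leq C\e$.
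\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} iii)]
Let $j\in\PP(\mu,u)$, and write $u=we^{\iota\varphi}$ and $j=j(w)+\DD\varphi$ as in Lemma~\ref{lem:factor}, with $V=\supp\mu$. We extend $\varphi$ to a function in $BV(\RR^2)$ with $|\DD\varphi|(\de\Omega)=0$, see~\cite[Proposition 3.21]{AFP}. The formula $j=j(w)+\DD\varphi$ then extends $j$ to $\RR^2$, with $|j|(\de\Omega)=0$.

Since $\curl j=2\pi\mu$ in $\Omega$, the degree of $w$ at $x_h$ is $d_h$. We split the corresponding factor of $w$ into $|d_h|$ factors of degree $\operatorname{sign}(d_h)$, and we move their poles to distinct points of $\Omega$ within distance $1/n$ of $x_h$. This gives vortex maps $w_n$ with exactly $M$ poles in $\Omega$, all of degree $\pm1$. The measures $\mu_n:=\frac{1}{2\pi}\curl j(w_n)\mres\Omega$ satisfy $\mu_n\fto\mu$. Moreover $w_n\to w$ a.e., and $j(w_n)\to j(w)$ in $L^1_{\rm loc}$ by~\eqref{eq:jw} and the continuity of translations.

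Let $\rho_n$ be standard mollifiers and set $v_n:=w_n\exp(\iota\,\rho_n*\varphi)$. Then $v_n\to u$ in $L^1(\Omega;\RR^2)$ and
\begin{equation*}
j(v_n)=\rho_n*j+\big(j(w_n)-\rho_n*j(w)\big)\,.
\end{equation*}
The term in parentheses tends to $0$ in $L^1(\Omega;\RR^2)$, so
\begin{equation*}
\limsup_{n\to+\infty}\int_\Omega|j(v_n)|_1\,\dd x\leq|j|_1(\overline\Omega)=|j|_1(\Omega)\,.
\end{equation*}
We apply Proposition~\ref{prop:smooth} to each $v_n$. Both convergences are induced by norms, so a diagonal argument gives $u_\e\colon\Omega_\e\to\Se$ with $u_\e\to u$ in $L^1(\Omega;\RR^2)$, $\mu_{u_\e}\fto\mu$, and $\limsup_\e F^M_\e(u_\e)\leq|j|_1(\Omega)$. A second diagonal argument, along a minimizing sequence in Proposition~\ref{prop:formula}, completes the proof.
\end{proof}

\begin{remark}[The critical regime]
The assumption $\theta_\e\ll\e|\log\e|$, as opposed to $\theta_\e\leq C\e|\log\e|$, served only to obtain $|\mu|(\Omega)\leq M$ in i). If $\theta_\e=\e|\log\e|$, then $F^M_\e=\frac{1}{\e^2|\log\e|}E_\e-2\pi M$. Taking $M=|\mu|(\Omega)$, the same proofs give compactness and the $\Gamma$-convergence of $\frac{1}{\e^2|\log\e|}E_\e$ to $\EE(\mu,u)+2\pi|\mu|(\Omega)$. This recovers~\cite[Theorem 1.2]{COR2}.
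\end{remark}

\end{document}
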